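\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Short Proof of Survival for the Zealot Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the zealot voter model a vertex $x$ of degree $d(x)$ consults $k\ge 1$ neighbors at rate $d(x)p_k$, and is a zealot afterwards exactly when at least one of them is. Zealots also revert at rate $p_0$. Huo and Durrett proved that the zealots survive if $\gamma=\sum_{k\ge2}(k-1)p_k-p_0>0$, on every tree whose degrees are bounded and at least 3. We give a one-page proof by comparing the number of zealots with a biased random walk. It shows that the process started from one zealot survives with probability at least $\gamma/(3+\gamma)$, whatever the tree. A small change in the computation gives survival under a weaker condition.
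\end{abstract}

\section{Introduction}

In the voter model of Holley and Liggett \cite{HL}, an individual updates her opinion by copying a randomly chosen neighbor. Huo and Durrett \cite{HD} introduced a variant in which she may consult several neighbors, and one of the two opinions wins whenever she hears it. A closely related discrete-time process on finite graphs had been studied by Cooper, Radzik, and Rivera \cite{CRR}.

The model lives on a tree with degrees $3\le d_{min}\le d(x)\le M<\infty$. Each vertex is either a zealot or an ordinary voter. The parameters $p_0,\ldots,p_{d_{min}}$ are nonnegative and sum to 1, and there are two kinds of transitions.
\begin{itemize}
\item A zealot turns into an ordinary voter at rate $p_0$.
\item For each $k\ge1$, the vertex $x$ holds a {\it consultation} of size $k$ at rate $d(x)p_k$. It picks $k$ distinct neighbors uniformly at random, one after another. Its new state is zealot if it has picked a zealot, and ordinary voter if not.
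\end{itemize}
Write $\xi^A_t$ for the set of zealots at time $t$, starting from a finite set $A$. The process {\it survives} if $P(\xi^A_t\ne\emptyset\hbox{ for all }t)>0$ for nonempty $A$. Throughout,
$$
q=1-p_0,\qquad g=\sum_{k\ge2}(k-1)p_k,\qquad \gamma=g-p_0 .
$$
Theorem 1 of \cite{HD} says that the process survives when $\gamma>0$. We prove it in the following quantitative form.

\begin{theorem}\label{main}
Suppose that the tree has degrees $3\le d(x)\le M$ and that $\gamma>0$. Then for every finite nonempty set $A$,
$$
P(\xi^A_t\ne\emptyset\hbox{ for all }t)\ \ge\ 1-\left(\frac{3}{3+\gamma}\right)^{|A|}>0 .
$$
\end{theorem}

The only earlier proof of survival that we know is the one in Section 2 of \cite{HD} (we follow the numbering of the arXiv version). It first establishes $\frac{d}{dt}E|\xi_t|\ge\gamma E|\xi_t|$. To pass from growth of the mean to survival, it repeats the estimate for a process confined to a subtree, builds a branching process from the frontiers of such processes, and controls that by a variance bound. We instead compare the total birth and death rates in a fixed configuration. Their ratio is at least $1+\gamma/3$, and the gambler's ruin argument then finishes the proof, with no auxiliary process.

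The ingredients have clear precedents. Watching the size of a population at its jump times goes back to the work of Williams and Bjerknes \cite{WB} on the biased voter model; see also \cite{LTV}. Combined with a count of boundary edges, it is the standard way to prove survival of the contact process on a tree; see Pemantle \cite{P92} and Part I, Section 4 of Liggett \cite{L99}, where the function $\rho^{|A|}$ is used. Mu and Zhang \cite{MZ} make a similar comparison for the threshold-one contact process. For the zealot voter model, the observation that one pick of each consultation contributes no drift, while the other picks give a gain at the boundary, underlies Lemma 2.2 of \cite{HD}. We sum over all vertices, zealots included, as is done in Lemma 1 of \cite{CRR}. This lets us replace the frontier by the set of vertices with exactly one zealot neighbor. Such ``unique neighbors'' are familiar from the theory of expanders \cite{AC}, and on a tree they are very easy to count.

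\subsection{A sharper condition}

The same method can take the degrees into account.

\begin{theorem}\label{sharp}
Let $m=d_{min}$.

\noindent
(i) The process survives if
$$
p_0<\left(m-1-\frac1{m-1}\right)g .
$$
(ii) If $p_0\ge Mg$, then it dies out almost surely from every finite set.
\end{theorem}

\noindent
The coefficient in (i) is at least $3/2$, so the condition $p_0<g$ of Theorem \ref{main} is weakened on every tree. For example, if $m=3$ and $p_0+p_3=1$, then the range $p_0<2/3$ becomes $p_0<3/4$. On the $d$-regular tree, (i) and (ii) decide survival unless $p_0/g$ lies in an interval of length $d/(d-1)$. We include (ii) only for this comparison. Theorem 3 of \cite{HD} gives extinction on the $d$-regular tree under the condition $p_0>(1-(d-1)^{-2})dg$. The results of \cite{HD} on local survival are not considered here.

\section{Proof of Theorem \ref{main}}

The argument has two steps.
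\begin{itemize}
\item In every finite configuration, the birth rate is at least $1+\gamma/3$ times the death rate.
\item Such a bound makes the extinction probability exponentially small in $|A|$.
\end{itemize}

\subsection{Step 1: Births and deaths}

Fix a finite nonempty set $A$ of zealots. For any vertex $y$, in $A$ or not, let $n(y)$ be the number of its neighbors in $A$, and let $r(y)$ be the rate at which $y$ holds consultations that pick at least one zealot. The number of zealots goes up by one at rate $B$ and down by one at rate $D$, where
$$
B=\sum_{y\notin A}r(y),\qquad D=\sum_{y\in A}\bigl[p_0+q\,d(y)-r(y)\bigr].
$$
Put $V=\sum_{x\in A}d(x)=\sum_y n(y)$. Then $D\le p_0|A|+qV\le V$, and
\begin{equation}\label{drift}
B-D=\sum_y\bigl[r(y)-q\,n(y)\bigr]-p_0|A| .
\end{equation}
A given neighbor of $y$ is picked first by $y$ at rate $\sum_{k\ge1}p_k=q$, and is picked in some position at rate $\sum_{k\ge1}kp_k=q+g$. Hence
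\begin{equation}\label{rates}
q\,n(y)\le r(y)\le (q+g)\,n(y),\qquad\hbox{and}\qquad r(y)=q+g\ \hbox{ if }n(y)=1 .
\end{equation}

\begin{lemma}\label{bias}
If $\gamma>0$, then $B>0$ and $B\ge(1+\gamma/3)D$.
\end{lemma}

\begin{proof}
Choose a root for the tree. The members of $A$ have at least $V-|A|$ children in all, and at most $|A|$ parents. A vertex $y$ that is one of these children and is not one of these parents has $n(y)=1$. So at least $V-2|A|$ vertices have $n(y)=1$. By \eqref{rates}, each of them contributes $g$ to the sum in \eqref{drift}, and no term of that sum is negative. Since $|A|\le V/3$,
$$
B-D\ \ge\ g\,(V-2|A|)-p_0|A|\ \ge\ \gamma V/3 .
$$
Both claims follow, because $V>0$ and $0\le D\le V$.
\end{proof}

\subsection{Step 2: Gambler's ruin}

By \eqref{rates}, the total jump rate in state $A$ is $B+D\le(q+g+1)M|A|$. This is linear in $|A|$, and each jump changes the size by one, so $\xi^A_t$ is a nonexplosive Markov chain on finite sets. Let $A_j$ be its state after $j$ jumps, with $A_j=\emptyset$ once it has died out.

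\begin{lemma}\label{ruin}
Let $0<\rho<1$, and suppose that $B>0$ and $D\le\rho B$ in every finite nonempty state. Then $\xi^A_t$ dies out with probability at most $\rho^{|A|}$.
\end{lemma}

\begin{proof}
If $A_j\ne\emptyset$, and $B$ and $D$ are the rates in state $A_j$, then
$$
E\left(\rho^{|A_{j+1}|-|A_j|}\,\Big|\,A_j\right)
=\frac{\rho B+\rho^{-1}D}{B+D}
=1-\frac{(1-\rho)(\rho B-D)}{\rho\,(B+D)}\le1 .
$$
Thus $E\rho^{|A_j|}$ is nonincreasing in $j$, and $P(A_j=\emptyset)\le E\rho^{|A_j|}\le\rho^{|A|}$. Now let $j\to\infty$.
\end{proof}

By Lemma \ref{bias} we may take $\rho=3/(3+\gamma)$, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{sharp}}

\subsection{Survival}

We estimate the sum in \eqref{drift} more closely. Let $y$ be a vertex whose parent is in $A$, and let $c(y)$ be the number of children of $y$ in $A$. Consultations by $y$ that pick its parent, but not in first position, occur at rate $g$. By symmetry, the first pick in such a consultation is uniform on the $d(y)-1$ children of $y$. If this first pick is not a zealot, the consultation is counted in $r(y)$ but not in $q\,n(y)$, which is the rate of consultations whose first pick is a zealot. Therefore
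$$
r(y)-q\,n(y)\ \ge\ g\left(1-\frac{c(y)}{d(y)-1}\right)\ \ge\ g\left(1-\frac{c(y)}{m-1}\right).
$$
There are at least $V-|A|$ such vertices $y$, and $\sum_y c(y)\le|A|$. The other terms of the sum in \eqref{drift} are nonnegative. Using $|A|\le V/m$, we get
$$
B-D\ \ge\ g\left(V-|A|-\frac{|A|}{m-1}\right)-p_0|A|\ \ge\ \frac{\gamma' V}{m},
$$
where $\gamma'=\left(m-1-\frac1{m-1}\right)g-p_0$ is positive by assumption. Since $D\le V$, Lemma \ref{ruin} applies with $\rho=m/(m+\gamma')$. This proves (i). \qed

\subsection{Extinction}

Suppose $p_0\ge Mg$. By \eqref{drift} and the upper bound in \eqref{rates},
$$
B-D\le gV-p_0|A|\le(Mg-p_0)|A|\le0 .
$$
No finite nonempty set $A$ is absorbing. Indeed $D\ge p_0$, and $B\ge q$ because some vertex outside $A$ has a neighbor in $A$, so $B+D\ge1$. It follows that $|A_j|$ is a nonnegative supermartingale which changes by exactly one at each step until it reaches 0. It converges almost surely, so it must reach 0. This proves (ii). \qed

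\begin{thebibliography}{9}

\bibitem{AC}
Alon, N., and Capalbo, M. (2002) Explicit unique-neighbor expanders. {\it Proceedings of the 43rd IEEE Symposium on Foundations of Computer Science.}

\bibitem{CRR}
Cooper, C., Radzik, T., and Rivera, N. (2016) The coalescing-branching random walk on expanders and the dual epidemic process. arXiv:1602.05768

\bibitem{HL}
Holley, R.A., and Liggett, T.M. (1975) Ergodic theorems for weakly interacting infinite systems and the voter model. {\it Ann. Probab.} 3, 643--663

\bibitem{HD}
Huo, R., and Durrett, R. (2019) The zealot voter model. {\it Ann. Appl. Probab.} 29, 3128--3154. arXiv:1804.06864

\bibitem{L99}
Liggett, T.M. (1999) {\it Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.} Springer, Berlin

\bibitem{LTV}
Louidor, O., Tessler, R.J., and Vandenberg-Rodes, A. (2012) The Williams Bjerknes model on regular trees. arXiv:1211.5694

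\bibitem{MZ}
Mu, Y., and Zhang, Y. (2018) On some threshold-one attractive interacting particle systems on homogeneous trees. arXiv:1812.05274

\bibitem{P92}
Pemantle, R. (1992) The contact process on trees. {\it Ann. Probab.} 20, 2089--2116

\bibitem{WB}
Williams, T., and Bjerknes, R. (1972) Stochastic model for abnormal clone spread through epithelial basal layer. {\it Nature} 236, 19--21

\end{thebibliography}

\end{document}
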